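\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title{Long Random Walks between Leaves of Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large $t$ behaviour of the probability $p_t$ that a random walk started on a leaf of a large random network next meets a leaf after $t$ steps. For Erd\H{o}s-R\'enyi graphs, where exponential decay had been reported, we prove that $p_t$ decays as $t^{-5/6}\exp(-\kappa t^{1/3})$ at every mean degree. We obtain $\kappa$ and the amplitude exactly, and the amplitude differs between even and odd $t$. The same formula covers every uncorrelated network of finite mean degree with nodes of degrees one and two. For the Barab\'asi-Albert tree we prove that $\log p_t\sim-\frac12(3\pi^2t\log^2t)^{1/3}$, and find the corrections up to an error $O(t^{2/9})$. As a byproduct we bound the decay rate of the walk on any finite tree in terms of the ordered lengths of its unbranched segments.
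\end{abstract}

\maketitle

\section{Introduction}

Random walks are a basic model of transport on networks, and in many applications the traffic enters and exits at the periphery. With internet traffic in mind, Lancaster \cite{Lancaster} introduced walks that start on a randomly chosen leaf and stop at the next leaf they meet, which may be the original one. He computed the probability $p_t$ of a walk of length $t$ for small $t$, and studied longer walks by simulation and approximation. He reported that on Erd\H{o}s-R\'enyi (ER) graphs above the percolation threshold $p_t$ decays as $e^{-\gamma t}$, with $\gamma$ independent of the size of the graph and close to $e^{-\langle k\rangle}$ at large mean degree. On the Barab\'asi-Albert (BA) tree he saw non-exponential decay, which he attributed to the old core of the network, but he did not find its form. The joint law of degree and number of leaf neighbours used there has since been analysed in detail \cite{HK}. We know of no later result on the tail of $p_t$.

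Work on related problems points to rare regions. Among random traps on a line, long empty intervals give a survival probability $\exp(-\mathrm{const}\;t^{1/3})$ \cite{BV,DV}, and the prefactor is known \cite{Anlauf}. Chains of degree two nodes play a similar role in the Laplacian spectra of random graphs \cite{KKM,SDM}. For non-absorbing walks on supercritical Galton-Watson trees with leaves or chains, work begun by Piau \cite{Piau} and recently completed by Heydenreich, M\"uller and Terveer \cite{HMT} places the averaged return probability between two such stretched exponentials. The two constants do not match, and matching them is posed as an open problem in \cite{HMT}. On a tree the difficulty is to control the exponentially many branched regions that could hold the walker. We show that for walks between leaves this can be done accurately enough to obtain both the constant and the prefactor.

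We treat both networks of \cite{Lancaster}, and also configuration models. Throughout, $p_t$ is the limit at fixed $t$ of the probability $p_t^{(N)}$ on a network of $N\to\infty$ nodes. For ER graphs of any mean degree we prove that, as $t\to\infty$,
\begin{equation}
p_t=\left[C_0+(-1)^tC_1+o(1)\right]t^{-5/6}\exp\left[-\tfrac32(\pi a)^{2/3}t^{1/3}\right],
\qquad a=\langle k\rangle-\log\langle k\rangle .
\label{introER}
\end{equation}
The constants obey $0<C_1\le C_0/2$ and are given by equation (\ref{main}). For the BA tree we prove
\begin{equation}
\log p_t=-\tfrac32L\log 2L+L+O(L^{2/3}),\qquad\mbox{where } L^3\log 2L=\pi^2t .
\label{mainBA}
\end{equation}
Thus the decay is exponential in neither case, and very long walks are rarer on the BA tree than on any ER graph.

We begin with the line and with two inequalities for finite trees. The following section treats ER graphs, first showing that a long walk relies on a single long chain and then evaluating the contribution of that chain. We then turn to the BA tree, and the conclusion compares our results with those of \cite{Lancaster}.

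\section{Simple Networks}

Write $k(x)$ for the degree of node $x$. A path $x_0,\dots,x_t$ that meets leaves at its two ends and nowhere else has \emph{weight} $\prod_{i=1}^{t-1}1/k(x_i)$. This is the probability that the walk follows it, and it is unchanged by reversal. So $p_t^{(N)}$ is the total weight of paths of length $t$ divided by the number of leaves. A \emph{branch node} has degree at least three. A \emph{segment} is a chain of links whose inner nodes have degree two and whose ends do not, and its length is its number of links.

First take a line of $\ell$ links. Expanding in sines, a walk from one end is absorbed at time $t$ at the same end (upper sign) or the other end (lower sign) with probability
\begin{equation}
\frac1\ell\sum_{j=1}^{\ell-1}(\pm1)^{j+1}\sin^2\frac{j\pi}{\ell}\,\cos^{t-2}\frac{j\pi}{\ell}
\;\sim\;\frac{2\pi^2}{\ell^3}\cos^t\frac{\pi}{\ell}.
\label{line}
\end{equation}
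The asymptotic form holds for $\ell\to\infty$, $t\gg\ell^2\log\ell$ and $t$ of the allowed parity. If such a line occurs with probability $e^{-a\ell}$, the best length is found from the inequality of arithmetic and geometric means,
\begin{equation}
ax+\frac{\pi^2t}{2x^2}\ge\frac32aL\quad(x>0),\qquad\mbox{where } aL^3=\pi^2t,
\label{amgm}
\end{equation}
with equality at $x=L$.

\medskip

Now let $\Gamma$ be any finite tree with $|\Gamma|\ge2$ links. Let $P$ be the transition matrix restricted to its non-leaf nodes. It is self-adjoint for $\langle f,g\rangle=\sum_xk(x)f(x)g(x)$ and its spectrum is symmetric about zero. Write its largest eigenvalue as $\cos\theta$, with $0<\theta\le\pi/2$. We claim that \emph{if the segments of $\Gamma$ have lengths $\ell_{(1)}\ge\ell_{(2)}\ge\cdots$, then}
\begin{equation}
\frac{\pi}{\theta}\le\sum_iw_i\,\ell_{(i)},\qquad w_i=\frac{2}{2+\lfloor i/2\rfloor}\le\frac4{i+3}.
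\label{FK}
\end{equation}
The coefficients are $1,\frac23,\frac23,\frac12,\frac12,\dots$, so only the longest segment counts in full. The proof uses the passage to metric graphs \cite{vonBelow} and rearrangement by level sets \cite{Talenti,Friedlander}. As in \cite{BKKM} we gain by counting the points in a level set, but here the count grows as the level falls.

Let $\psi$ be the positive eigenvector, set to zero on leaves. Regard each link $xy$ as a unit interval, and extend $\psi$ along it as
\[
\psi(s)=\frac{\psi(x)\sin\theta(1-s)+\psi(y)\sin\theta s}{\sin\theta}.
\]
Then $\psi''=-\theta^2\psi<0$ inside links, and the outgoing derivatives sum to zero at each non-leaf node. For $0\le y\le|\Gamma|$ let $h(y)$ be the level at which $U_y=\{\psi>h(y)\}$ has total length $y$. The function $h$ decreases continuously from $\max\psi$ to zero. Put $M(y)=\int_0^yh=\int_{U_y}\psi$. For all but finitely many $y$, the boundary of $U_y$ consists of some number $b$ of points inside links, and summing over these points gives
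\[
\sum|\psi'|=\theta^2M,\qquad\sum\frac1{|\psi'|}=\frac1{|h'|}.
\]
Hence $|h'|\le\theta^2M/b^2$ by the Cauchy-Schwarz inequality.

A tree with $b'$ ends has at most $2b'-3$ segments. Applying this to each component shows that $U_y$ meets at most $2b-3$ segments of $\Gamma$. On the interval $\sum_{j<i}\ell_{(j)}<y<\sum_{j\le i}\ell_{(j)}$ it must meet at least $i$ of them, so $b\ge b_i=2/w_i$. On this interval $J=\theta M/h$ obeys
\[
J'=\theta+\frac{\theta M|h'|}{h^2}\le\theta\left(1+\frac{J^2}{b_i^2}\right),
\]
so $\arctan(J/b_i)$ grows by at most $\theta\ell_{(i)}/b_i$. Replacing $b_i$ by $b_{i+1}$ at the end of the interval cannot increase this angle. Since $J$ runs from $0$ to $\infty$, we find $\pi/2\le\theta\sum_i\ell_{(i)}/b_i$, which is (\ref{FK}).

\medskip

We also need to control the absorption time $\sigma$ of a walk that starts near a leaf. Let $\Lambda\ge\sum_iw_i\ell_{(i)}$, $\Delta>0$ and $\mu=\cos(\pi/(\Lambda+\Delta))$. Then \emph{for a non-leaf node $x$ within distance $r$ of a leaf,}
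\begin{equation}
\E_x\,\mu^{-\sigma}\le1+\frac{8|\Gamma|\,r}{\Lambda\Delta}.
\label{exit}
\end{equation}
By (\ref{FK}), $\|P\|\le\mu_0=\cos(\pi/\Lambda)<\mu$. So $v(x)=\E_x\mu^{-\sigma}-1$ is finite and solves $(\mu-P)v=(1-\mu)\mathbf 1$. In terms of the Green function $G(x,y)=(1-P)^{-1}(x,y)/k(y)$,
\[
v(x)=(1-\mu)\left\langle G(x,\cdot),\,(1-P)(\mu-P)^{-1}\mathbf 1\right\rangle .
\]
Now $G(x,\cdot)$ is the voltage when unit current flows from $x$ to the grounded leaves \cite{LP}, so $0\le G(x,y)\le G(x,x)\le r$. The operator in the bracket has norm at most $(1-\mu_0)/(\mu-\mu_0)$, and $\|\mathbf 1\|^2\le2|\Gamma|$. Finally, $1-\cos s\le s^2/2$ and $\sin s\ge2s/\pi$ on $[0,\pi/2]$ give
\[
\frac{(1-\mu)(1-\mu_0)}{\mu-\mu_0}\le\frac{\pi^3}{4[(\Lambda+\Delta)^2-\Lambda^2]}\le\frac4{\Lambda\Delta},
\]
and (\ref{exit}) follows.

\section{Erd\H{o}s-R\'enyi random graphs}

Let $n_k$ be the limiting degree distribution and put $\rho_j=(j+1)n_{j+1}/\langle k\rangle$. The neighbourhood of a random directed link converges to two independent Galton-Watson trees, with offspring distribution $\rho$, whose roots are joined by that link. Here convergence means that the fraction of links with any given neighbourhood of fixed radius converges in probability. This holds for ER graphs, and for configuration models whose degree distribution and mean degree converge to $n_k$ and $\langle k\rangle=\sum_kkn_k<\infty$ (Chapters 2 and 4 of \cite{Hofstad}). It is the only property of the networks that we use.

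It follows that $p_t^{(N)}$ converges in probability to $p_t=\Pb(T=t)$, where $T$ is the length of a walk from a leaf $x_0$ attached to the root of one such tree. We assume $\rho_0,\rho_1>0$ and set
\[
a=-\log\rho_1,\qquad L=(\pi^2t/a)^{1/3}.
\]
For ER graphs $\rho_0=e^{-\langle k\rangle}$ and $\rho_1=\langle k\rangle e^{-\langle k\rangle}$.

The amplitude involves two properties of a Galton-Watson tree $\cT$ whose root has $\xi$ children. Give each link unit resistance, and ground the childless nodes and the nodes at depth $m$. Let $R^m\le m$ be the resistance from the root to ground. Let $d$ be the depth at which a walk from the root first meets a grounded node. For the given tree, let $\alpha^m$ be the probability that $d<m$, and $\chi^m$ the mean of $(-1)^d\mathbf 1_{d<m}$.

Each new node met by this walk is childless with probability $\rho_0$, so $\E(1-\alpha^m)\le(1-\rho_0)^{m}$. Hence almost surely $\alpha^m\uparrow1$, $\chi^m$ has a limit $\chi$, and $R^m$ increases to a limit $R$. If $\xi=0$ then $R=0$ and $\chi=1$. Otherwise, in terms of the subtrees of the children,
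\begin{equation}
\frac1R=\sum_{i=1}^\xi\frac1{1+R_i},\qquad\chi=-R\sum_{i=1}^\xi\frac{\chi_i}{1+R_i},
\label{recursion}
\end{equation}
and $m$ iterations from $R=\chi=0$ give $R^m,\chi^m$. Writing $\E[X;\mathcal A]$ for $\E[X\mathbf 1_{\mathcal A}]$, define
\begin{equation}
A=\E\left[e^{aR};\,\xi\ne1\right],\qquad B=\E\left[\chi^2e^{aR};\,\xi\ne1\right].
\end{equation}

Clearly $\rho_0\le B\le A$. To see that $A$ is finite, keep only two children of each branch node, which can only raise the resistance. Resistances $x,y$ in parallel give at most $(x+y)/4$. By induction, given $\xi\neq1$, each $R^m$ is at most $\sum_{g\ge1}4^{-g}\sum_{i=1}^{2^g}\ell_{g,i}$. The $\ell_{g,i}$ are independent segment lengths with law $(1-\rho_1)\rho_1^{\ell-1}$, with independent copies standing in for absent segments. As $\log\E e^{s\ell}=O(s)$ for $0\le s\le a/4$, we have $\log A\le\sum_g2^gO(4^{-g})<\infty$.

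The result of this section is that, \emph{whenever $\rho_0,\rho_1>0$,}
\begin{equation}
p_t=\frac{\pi^2A}{\rho_0\rho_1}\sqrt{\frac{2\pi}{3a}}\;\left[2A+(-1)^tB+o(1)\right]L^{-5/2}\,e^{-3aL/2}.
\label{main}
\end{equation}
This contains (\ref{introER}). As a check, if all degrees are one or two then $A=B=\rho_0$, and (\ref{main}) agrees with the average of (\ref{line}) over lengths with law $\rho_0\rho_1^{\ell-1}$. The next three subsections give the proof.

\subsection{Labelling according to segment lengths\label{label}}

As is usual for averaged estimates on random trees, we reveal the tree as the walk proceeds. When the walker steps onto an unrevealed node we check whether it is a leaf. If it is not, we reveal the whole segment just entered, including the degree of its far end, and write down its length. The resulting list $\bl=(\ell_1,\dots,\ell_n)$ is the \emph{record} of the walk. Let $\ell_{(1)}\ge\ell_{(2)}\ge\cdots$ be its ordered entries, and put
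\[
S=\sum_j\ell_j,\qquad S'=S-\ell_{(1)},\qquad\Lambda(\bl)=5+\sum_iw_i\ell_{(i)}.
\]

So that the argument can be reused for the BA tree, we assume only the following. Whatever has happened so far, an unrevealed node produces the entry $\ell$ with probability at most $q(\ell)$, where
\begin{equation}
\hat q(s)=\sum_\ell q(\ell)e^{s\ell}\quad\mbox{obeys}\quad\hat q(3\delta)<1\quad\mbox{for some fixed }\delta\in(0,1).
\label{hyp}
\end{equation}
We also let $a$ depend on $t$, provided that it is bounded away from zero, that $a=O(\log t)$, and that $aL^3=\pi^2t$. For the Galton-Watson tree $q(1)=1-\rho_0-\rho_1$ and $q(\ell)=(1-\rho_1)\rho_1^{\ell-1}$ for $\ell\ge2$. Then $\hat q(0)=1-\rho_0$, and (\ref{hyp}) holds with some $\delta<a/6$.

A given record has probability at most $\prod_jq(\ell_j)$, and records are almost surely finite. With $S_*=2aL/\delta$,
\begin{equation}
\Pb(S>S_*)\le e^{-\delta S_*}\sum_n\hat q(\delta)^n=O(e^{-2aL}).
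\label{large}
\end{equation}

Fix a record with $S\le S_*$. Let $I_j$ be the set of non-leaf nodes revealed by the first $j$ entries. Then $T=1+\sigma_1+\dots+\sigma_n$, where stage $j$ starts on the first node of the $j$th segment and lasts for the time $\sigma_j$ needed to leave $I_j$.

Form a finite tree $\Gamma_j$ from the first $j$ segments and the other links at their branch nodes, keeping only two of these other links wherever there are more. Its non-leaf nodes are $I_j$, and branch nodes remain branch nodes. Deleting links only increases the transition probabilities within $I_j$, so $\sigma_j$ is stochastically smaller than the absorption time on $\Gamma_j$. The segments of $\Gamma_j$ are $\ell_1,\dots,\ell_j$ and at most $2n$ single links. Hence $|\Gamma_j|\le3S_*$. Since $\sum_{i=n+1}^{3n}w_i\le4\log3<5$, the right side of (\ref{FK}) for $\Gamma_j$ is at most $\Lambda(\bl)$. Also, stage $j$ starts within distance $\ell_j$ of a leaf of $\Gamma_j$.

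Now take
\[
\Lambda=\max\{\Lambda(\bl),L/2\},\qquad\Delta=96a/\delta^2,\qquad\mu=\cos\frac{\pi}{\Lambda+\Delta}.
\]
By (\ref{exit}), the conditional mean of $\mu^{-\sigma_j}$ is at most $1+\delta\ell_j$. This holds however the segments are joined, so no sum over shapes is needed. Conditioning successively on the stages and the entries,
\[
\E\left[\mu^{-T};\,\mbox{record}=\bl\right]\le\mu^{-1}\prod_jq(\ell_j)(1+\delta\ell_j).
\]
Here $\prod_j(1+\delta\ell_j)\le(1+S_*)e^{\delta S'}$. Markov's inequality and $\cos s\le e^{-s^2/2}$ give, for large $t$,
\begin{equation}
\Pb(T\ge t,\ \mbox{record}=\bl)\le t\,e^{\delta S'}\exp\left[-\frac{\pi^2t}{2(\Lambda+\Delta)^2}\right]\prod_jq(\ell_j).
\label{record}
\end{equation}

The exponent in brackets is at most $-\frac32aL+a\Delta+a\Lambda(\bl)$. This follows from (\ref{amgm}) if $\Lambda=\Lambda(\bl)$, while if $\Lambda=L/2$ the exponent is $-(2-o(1))aL$. To sum over records with $S'\ge s$ we insert a factor $e^{\delta(S'-s)}$. The largest entry then carries a factor $e^{a\ell}$, and the entry of rank $i\ge2$ carries $e^{(aw_i+2\delta)\ell}$. The latter is at most $e^{3\delta\ell}$ once $i>i_0=\lceil4a/\delta\rceil$. The positions of the entries of rank up to $i_0$ can be chosen in at most $n^{i_0}$ ways, and $\sum_nn^{i_0}\hat q(3\delta)^{\max(n-i_0,0)}=e^{O(a^2)}$. Together with (\ref{large}) this yields
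\begin{equation}
\Pb(T\ge t,\ S'\ge s)\le t\,e^{O(a^2)}\,ZQ\,e^{-3aL/2-\delta s}+O(e^{-2aL}),
\label{upper}
\end{equation}
where
\[
Z=\sum_{\ell\le S_*}q(\ell)e^{a\ell},\qquad Q=\prod_{i=2}^{i_0}\max\{1,\hat q(aw_i+2\delta)\}.
\]

For the BA tree we need (\ref{upper}) when $T$ is the total length of two walks from $x_0$, run in turn on the same tree with a common record. There are $n$ choices for the number of entries made by the first walk. The restart adds one step and one stage, and that stage begins next to $x_0$. The bound on the mean of $\mu^{-T}$ therefore gains a factor $n\mu^{-1}(1+\delta)$. Since $n\le S_*$ and $S_*^2=o(t)$, equation (\ref{record}) is unchanged. The extra factor $n$ in the sum in (\ref{large}) is harmless, so (\ref{upper}) still holds.

\medskip

We return to a single walk on the Galton-Watson tree, and from now on put $m=\lceil\log^2t\rceil$. Call a walk \emph{good} if there is a segment of length $L/2\le\ell\le S_*$ such that the walk visits its central node (both, if $\ell$ is odd) and stays at distance less than $m$ from it. Then
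\begin{equation}
\Pb(T=t,\ \mbox{not good})=O(t^{-2}e^{-3aL/2}).
\label{good}
\end{equation}
Indeed $Z=O(L)$, and $Q=O(1)$ because $\frac23a+2\delta<a$. So (\ref{large}) and (\ref{upper}) dispose of walks with $S>S_*$ or $S'\ge m-1$. Any other walk stays within distance $S'+1<m$ of its longest segment, whose length we call $\ell$. It can fail to be good in two ways.

If $\ell<L/2$ then $\Lambda=L/2+O(m)$, and (\ref{record}) sums to at most $e^{-2aL+O(m)}$. Otherwise the walk misses the node at distance $\lceil\ell/2\rceil$ along the longest segment. We may then cut each $\Gamma_j$ at that node, and (\ref{record}) holds for this event with $\Lambda=\frac12\max(\ell,L)+O(m)$. The sum over the other entries and the position of the longest is at most $\sum_nn\hat q(0)^{n-1}<\infty$. Since $q(\ell)\le e^{-a(\ell-1)}$ and $\ell+2L^3/\max(\ell,L)^2\ge2L$, the total is again at most $e^{-2aL+O(m)}$. This proves (\ref{good}).

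\subsection{A single long segment}

Take a segment with nodes $0,1,\dots,\ell$, where $L/2\le\ell\le S_*$, and with trees $\cT_1,\cT_2$ rooted at $0$ and $\ell$. Let $W_t$ be the total weight of paths of length $t$ between leaves that visit $c=\lfloor\ell/2\rfloor$ and stay at distance less than $m$ from the segment. Cut both trees at depth $m$ to obtain a finite tree $\Gamma$, and call its leaves at depth less than $m$ \emph{genuine}. Let $\mu=\cos\theta=1/z$ now denote the largest eigenvalue for $\Gamma$, and $\psi$ its eigenvector. Restricting $P$ to the segment shows that $\theta\le\pi/\ell$, so $z=1+O(L^{-2})$. All error terms below are uniform in $\ell$ and in the two trees. In this subsection $R_i,\alpha_i,\chi_i$ stand for $R^m,\alpha^m,\chi^m$ evaluated on $\cT_i$.

We first find the effect of an end. Start a walk $X$ in $\cT_1$ and stop it at the time $\tau\ge0$ when it is at node $1$ or at a leaf of $\Gamma$. Define
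\[
f_1(z)=\E_0[z^\tau;\,X_\tau=1],\qquad g_1(z)=\E_0[z^\tau;\,X_\tau\mbox{ genuine}],
\]
and define $f_2,g_2$ likewise at the other end. The distance $d_s$ from node $1$ increases with probability at least $1/2$ at each step, so $d_s^2-s$ is a submartingale until $\tau$. Thus $\E\tau\le(m+1)^2$ from any start, and hence $\Pb(\tau>2j(m+1)^2)\le2^{-j}$. It follows that $\E z^\tau=1+O((z-1)m^2)$. At arguments $\pm1$ the two functions are given by the division of current at node $0$, so up to errors $O(m^2/L^2)$,
\begin{equation}
f_i(z)=\frac{R_i}{1+R_i},\qquad g_i(z)=\frac{\alpha_i}{1+R_i},\qquad g_i(-z)=\frac{\chi_i}{1+R_i}.
\label{ends}
\end{equation}

On the segment we may normalise $\psi(j)=\sin\theta(j+r_1)$. By positivity $\theta(\ell+r_1+r_2)=\pi$ for some $r_1,r_2\ge0$. Stopping the martingale $z^s\psi(X_s)$ gives
\begin{equation}
\psi(y)=\psi(1)\,\E_y[z^\tau;\,X_\tau=1]\qquad(y\in\cT_1).
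\label{inside}
\end{equation}
At $y=0$ this reads $\tan\theta r_1=f_1\sin\theta/(1-f_1\cos\theta)$. With (\ref{ends}), and the same argument at the other end, we obtain $r_i=R_i+O(m^4/L^2)$. Each tree thus lengthens the segment by its resistance. Since $t=O(L^3)$,
\begin{equation}
\mu^t=\exp\left[-\frac{\pi^2t}{2(\ell+R_1+R_2)^2}+o(1)\right].
\label{mut}
\end{equation}
By (\ref{inside}), $\psi\le2$ on $\cT_1$ for large $t$. Reversing the paths in (\ref{inside}) gives $\sum_{y\in\cT_1}k(y)\psi(y)=\psi(1)\E_0\sum_{s<\tau}z^{s+1}=O(m^2)$. So the segment dominates the norm, and $\|\psi\|^2=\ell(1+o(1))$.

Next we separate the other eigenvalues. Let $D=\lceil\ell/2\rceil+m$ and $\nu=\cos(\pi/D)$, and put $\phi(x)=\sin(\pi d(x)/D)$, where $d(x)$ is the distance from $c$. All branch nodes have $d(x)\ge D/2$, where extra outward links lower the average of $\phi$ over neighbours. Hence $P\phi\le\nu\phi$ away from $c$, and the walk killed at $c$ has largest eigenvalue at most $\nu$. By interlacing and the symmetry of the spectrum, every eigenvalue of $P$ other than $\pm\mu$ has modulus at most $\nu$. Therefore
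\begin{equation}
P^s(c,c)=\frac{2\psi(c)^2}{\|\psi\|^2}\left[\mu^s+(-\mu)^s\right]+O(\nu^s).
\label{return}
\end{equation}

Let $\kappa_s$ be the probability that a walk from $c$ is absorbed on a genuine leaf at time $s$ without having returned to $c$, and put $K(z)=\sum_s\kappa_sz^s$. Among non-leaf nodes other than $c$, the function $\phi$ is smallest at the neighbours of $c$, so $\kappa_s\le\nu^{s-2}$. Split a path at its first and last visits to $c$ and reverse the first part, which produces a factor $k(c)=2$. This gives
\begin{equation}
W_t=2\sum_{s+s'\le t}\kappa_s\kappa_{s'}P^{t-s-s'}(c,c)
=\frac{4\psi(c)^2}{\|\psi\|^2}\,\mu^t\left[K(z)^2+(-1)^tK(-z)^2\right]+O(t^2\nu^t).
\label{split}
\end{equation}
In completing the sums we used that $1-\nu/\mu$ is at least of order $L^{-2}$. For the same reason $(\nu/\mu)^t$ is exponentially small in $L$.

By reversal, $2K(z)$ generates the paths from genuine leaves up to their first visit to $c$. Split those from $\cT_1$ at the first visit to node $1$. The first part has generating function $zg_1(z)$. The second has generating function $\psi(1)/\psi(c)$, by stopping the same martingale, which is allowed because $z\nu<1$. Its length has the parity of $c-1$. Adding the paths from $\cT_2$,
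\[
2\psi(c)K(\pm z)=(\pm1)^cz\left[g_1(\pm z)\psi(1)+(\pm1)^\ell g_2(\pm z)\psi(\ell-1)\right].
\]
Since $\psi(1)\sim\pi(1+R_1)/\ell$ and $\psi(\ell-1)\sim\pi(1+R_2)/\ell$, the denominators in (\ref{ends}) cancel and (\ref{split}) becomes
\begin{equation}
W_t=\frac{\pi^2}{\ell^3}\,\mu^t\left[(\alpha_1+\alpha_2)^2+(-1)^t\left(\chi_1+(-1)^\ell\chi_2\right)^2+o(1)\right].
\label{W}
\end{equation}

\subsection{Summing over segments}

In the finite network, sum $W_t$ over all oriented segments with $L/2\le\ell\le S_*$. The centre of one such segment is further than $m$ from any other. So each path is counted at most twice, once for each orientation, and each good path exactly twice.

At fixed $t$, $W_t$ is a bounded local quantity, so we may let $N\to\infty$. The number of oriented segments of length $\ell$ per node tends to $\langle k\rangle(1-\rho_1)^2\rho_1^{\ell-1}$. Their ends carry independent Galton-Watson trees conditioned on $\xi_i\ne1$. Dividing by $n_1=\langle k\rangle\rho_0$ and using (\ref{good}),
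\begin{equation}
p_t=\frac1{2\rho_0\rho_1}\sum_{L/2\le\ell\le S_*}e^{-a\ell}\,\E[W_t;\,\xi_1\ne1,\,\xi_2\ne1]+O(t^{-2}e^{-3aL/2}).
\label{transport}
\end{equation}
Insert (\ref{mut}) and (\ref{W}), and sum over $\ell$ with the two trees fixed. The left side of (\ref{amgm}) has second derivative $3a/L$ at its minimum. Laplace's method therefore gives, uniformly for $0\le r\le2m$,
\[
\sum_\ell\ell^{-3}\exp\left[-a\ell-\frac{\pi^2t}{2(\ell+r)^2}\right]\sim e^{ar}L^{-3}\sqrt{\frac{2\pi L}{3a}}\;e^{-3aL/2}.
\]
The peak has width of order $\sqrt L$, so even and odd $\ell$ each supply half the sum asymptotically, and the term $(-1)^\ell\chi_1\chi_2$ drops out. What remains to be averaged is
\[
e^{a(R_1^m+R_2^m)}\left[(\alpha_1^m+\alpha_2^m)^2+(-1)^t\left((\chi_1^m)^2+(\chi_2^m)^2\right)+o(1)\right].
\]
As $R^m\le R$ and $A<\infty$, dominated convergence shows that its mean on $\{\xi_1\ne1,\xi_2\ne1\}$ is $4A^2+2(-1)^tAB+o(1)$. This proves (\ref{main}).

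The condition $\rho_1>0$ cannot be dropped. If $\rho_1=0$, each step moves away from $x_0$ with probability at least $2/3$. By Hoeffding's inequality, the probability of surviving $t$ steps while meeting at most $t/6$ new nodes is at most $e^{-t/72}$. Hence $\Pb(T>t)\le e^{-t/72}+(1-\rho_0)^{t/6}$. So on an uncorrelated network with leaves, $p_t$ is exponentially small if and only if $n_2=0$.

\section{Scale Free Networks}

The BA tree grows from a linked pair of nodes, with each new node attaching to one existing node chosen in proportion to its degree. The limiting degree distribution is $n_k=4/[k(k+1)(k+2)]$, so $n_1=2/3$ and $\langle k\rangle=2$. Equivalently, each node has children in continuous time at a rate equal to its degree. The fraction of nodes whose descendants form a given finite tree converges almost surely. The limiting law is that of the family tree $\cT$ of a single node whose age is exponential with rate $2$ \cite{RTV}.

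Give each node the mark $u=e^{-\mathrm{age}}$, so that the mark of the root has density $2u$ on $(0,1)$. The degree of a node is a Yule process. By the standard description of that process, a node with mark $u$ has $j$ children with probability $u(1-u)^j$. Given $j$, their marks, in random order, are independent and uniform on $(u,1)$.

To avoid following the walk towards older nodes, we assign each path to its oldest node $v$. Unless $v$ is one of the two initial nodes, the path lies in the tree $\cT_v$ formed by $v$ and its descendants. Let $F_t(\cT_v)$ be the total weight of the paths of length $t$ assigned to $v$. Splitting at the first visit to $v$ and reversing the first part turns each path into two walks from $v$, and its weight is $k(v)$ times their probability. In particular the paths through any node $v$ have total weight at most $k(v)$. The degrees are uniformly integrable, since their mean tends to $\sum_kkn_k$. So the two initial nodes are negligible, and
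\[
p_t^{(N)}\to p_t=\tfrac32\,\E F_t(\cT).
\]
Put a leaf $x_0$ in place of the parent of the root $v$, and let $T$ be the total length of two walks from $x_0$. The same splitting gives
\begin{equation}
p_t\le\tfrac32\,\E[k(v);\,T\ge t].
\label{twowalks}
\end{equation}

\subsection{Labelling according to segment lengths}

We reveal the tree as in section \ref{label}, together with the marks of the revealed nodes. An unrevealed child of a node with mark $u$ has a mark $u_1$ uniform on $(u,1)$. It has two or more children with probability $\E(1-u_1)^2\le1/3$, and exactly one with probability $\E u_1(1-u_1)\le1/4$. The probability that it begins a run of $j$ nodes with one child each is
\begin{equation}
\frac1{1-u}\int_{u<u_1<\dots<u_j<1}u_1\cdots u_j\,(1-u_j)\,du_1\cdots du_j\le\frac1{2^jj!}.
\end{equation}
We may therefore take
\[
q(1)=\frac13,\qquad q(2)=\frac14,\qquad q(\ell)=\frac1{2^{\ell-1}(\ell-1)!}\quad(\ell\ge3).
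\]
Then $\hat q(0)=\sqrt e-11/12<1$ and $\hat q(s)\le\exp(s+e^s/2)$, so (\ref{hyp}) holds for small $\delta$.

The first entry is special, since the root has a different mark and carries the factor $k(v)$, which is known once that entry is made. We have $\E[k(v);\ell_1=1]\le2$. For $j\ge1$ we have $\E[k(v);\ell_1=j+1]\le4/(2^jj!)$, because then $k(v)=2$ and the density of the mark is at most $2$. In all cases $\E[k(v);\ell_1=\ell]\le8q(\ell)$. So the two-walk form of (\ref{upper}), with $s=0$, bounds (\ref{twowalks}) up to a constant factor.

Choose $a=\log2L$, with $L$ as in (\ref{mainBA}). Then $Z\le\hat q(a)\le2Le^L$. Since $w_2=w_3=2/3$, $w_i\le1/2$ for $i\ge4$, and $i_0=O(\log L)$,
\[
\log Q\le\sum_{i=2}^{i_0}\left[aw_i+2\delta+\tfrac12e^{2\delta}(2L)^{w_i}\right]=O(L^{2/3}).
\]
Hence $\log p_t\le-\frac32aL+L+O(L^{2/3})$, which is the upper bound in (\ref{mainBA}).

\subsection{A single long segment}

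For the lower bound let $\ell$ be an even integer within $2$ of $L$. Consider a node $v$ with exactly two children. One is a leaf, and the other begins an unbranched chain that ends in a leaf at distance $\ell$ from $v$. The limiting fraction of such nodes is
\[
\int_0^12u\cdot u(1-u)^2\cdot2\cdot\frac{1+u}2\cdot\frac{(1-u^2)^\ell}{(1-u)\,2^\ell\ell!}\,du
=\frac2{2^\ell\ell!}\int_0^1u^2(1-u^2)^{\ell+1}du .
\]
The factors on the left account for the mark of $v$, its number of children, their order, the leaf and the chain. The last integral is of order $\ell^{-3/2}$.

Start the walk on the distant leaf. If $t$ is even, let it be absorbed there at time $t$ without reaching $v$. If $t$ is odd, let it first reach $v$ at time $t-1$ and then step to the other leaf, which costs a factor $1/3$. In both cases (\ref{line}) and Stirling's formula give
\[
\log p_t\ge-\log(2^\ell\ell!)+t\log\cos\frac\pi\ell-O(\log L)=-\tfrac32L\log2L+L-O(\log L).
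\]
This completes the proof of (\ref{mainBA}). As $\log2L\sim\frac13\log t$, the leading behaviour is
\begin{equation}
\log p_t\sim-\tfrac12\,(3\pi^2)^{1/3}\,t^{1/3}(\log t)^{2/3}.
\end{equation}

\section{Conclusion}

The longest walks between leaves are governed by rare unbranched segments. On uncorrelated networks the stretched exponential depends only on $\rho_1=2n_2/\langle k\rangle$, and has the same form below, at and above the percolation threshold. The rest of the network enters the amplitude through the recursion (\ref{recursion}). The difference between even and odd lengths, noted for short walks in \cite{Lancaster}, never disappears, since $p_{2t}/p_{2t+1}\to(2A+B)/(2A-B)>1$.

On a finite network the decay is eventually exponential, but its exponent $\gamma_N$ cannot be independent of size. For $t\ge2$, $p_t^{(N)}$ is proportional to $\langle\eta,P^{t-2}\eta\rangle$, where $\eta(x)$ is the fraction of the links of $x$ that lead to leaves. It is thus the $(t-2)$th moment of a positive measure of mass at most one, and the largest modulus in the support of that measure is $e^{-\gamma_N}$. Hence $p_t^{(N)}\le e^{-\gamma_N(t-2)}$. Letting $N$ and then $t$ grow shows that $\gamma_N\to0$ in probability, for both ER and BA networks.

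This does not conflict with the simulations in \cite{Lancaster}. As a rough guide, the exponent $e^{-\langle k\rangle}t$ proposed there equals the one in (\ref{introER}) at $t=(3/2)^{3/2}\pi a\,e^{3\langle k\rangle/2}$. For $\langle k\rangle=3$ this is about $10^3$ steps, where both exponents are near $50$, far beyond the reach of $10^6$ walks. We have not proved anything about this crossover.

The comparison between the two kinds of network also changes in the far tail. An uncorrelated network with the BA degree distribution obeys (\ref{main}) with $a=\log6$. The correlations created by growth make long segments factorially rare, and so they suppress the longest walks. We have not determined the prefactor for the BA tree. Nor do our results settle the problem posed in \cite{HMT}, where leaves reflect the walker and finite subtrees can also act as traps.

\begin{thebibliography}{99}

\bibitem{Lancaster}
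D.~Lancaster, {\it Random Walks between Leaves of Random Networks}, arXiv:1207.6994 (2012).

\bibitem{HK}
H.~Hartle and P.L.~Krapivsky, {\it Leaves of preferential attachment trees}, arXiv:2602.01021 (2026).

\bibitem{BV}
B.Ya.~Balagurov and V.G.~Vaks, {\it Random walks of a particle on lattices with traps}, Sov. Phys. JETP {\bf 38}, 968 (1974).

\bibitem{DV}
M.D.~Donsker and S.R.S.~Varadhan, {\it On the number of distinct sites visited by a random walk}, Commun. Pure Appl. Math. {\bf 32}, 721 (1979).

\bibitem{Anlauf}
J.K.~Anlauf, {\it Asymptotically exact solution of the one-dimensional trapping problem}, Phys. Rev. Lett. {\bf 52}, 1845 (1984).

\bibitem{KKM}
O.~Khorunzhiy, W.~Kirsch and P.~M\"uller, {\it Lifshitz tails for spectra of Erd\H{o}s-R\'enyi random graphs}, Ann. Appl. Probab. {\bf 16}, 295 (2006).

\bibitem{SDM}
A.N.~Samukhin, S.N.~Dorogovtsev and J.F.F.~Mendes, {\it Laplacian spectra of complex networks and random walks on them: Are scale-free architectures really important?}, arXiv:0706.1176 (2007).

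\bibitem{Piau}
D.~Piau, {\it Th\'eor\`eme central limite fonctionnel pour une marche au hasard en environnement al\'eatoire}, Ann. Probab. {\bf 26}, 1016 (1998).

\bibitem{HMT}
M.~Heydenreich, P.~M\"uller and S.~Terveer, {\it Return probability on Bienaym\'e-Galton-Watson trees and spectral asymptotics of sparse Erd\H{o}s-R\'enyi random graphs}, arXiv:2603.00344 (2026).

\bibitem{vonBelow}
J.~von Below, {\it A characteristic equation associated to an eigenvalue problem on $c^2$-networks}, Linear Algebra Appl. {\bf 71}, 309 (1985).

\bibitem{Talenti}
G.~Talenti, {\it Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa {\bf 3}, 697 (1976).

\bibitem{Friedlander}
L.~Friedlander, {\it Extremal properties of eigenvalues for a metric graph}, Ann. Inst. Fourier {\bf 55}, 199 (2005).

\bibitem{BKKM}
G.~Berkolaiko, J.B.~Kennedy, P.~Kurasov and D.~Mugnolo, {\it Edge connectivity and the spectral gap of combinatorial and quantum graphs}, J. Phys. {\bf A 50}, 365201 (2017).

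\bibitem{LP}
R.~Lyons and Y.~Peres, {\it Probability on Trees and Networks}, Cambridge Univ. Press (2016).

\bibitem{Hofstad}
R.~van der Hofstad, {\it Random Graphs and Complex Networks}, Vol.~2, Cambridge Univ. Press (2024).

\bibitem{RTV}
A.~Rudas, B.~T\'oth and B.~Valk\'o, {\it Random trees and general branching processes}, Random Structures and Algorithms {\bf 31}, 186 (2007).

\end{thebibliography}
\end{document}
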